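\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0pt}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\hji}{h.j.i.\@\xspace}
\newcommand{\LD}{\textup{(LD)}\xspace}
\newcommand{\LCF}{\textup{(LCF)}\xspace}
\newcommand{\lnorm}{\mathcal{LN}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\mc}{\mathcal}
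\newcommand{\ms}{\mathscr}
\newcommand{\triv}{\{1\}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Local central factors and the mysterious type in totally disconnected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Reid classified, up to local isomorphism, the totally disconnected, locally compact groups whose locally normal subgroups are all locally direct factors. We extend the classification from direct factors to central factors. For such a group $G$ with trivial quasi-centre, we then settle the cases left open in Reid's description of the discrete residual. The discrete residual is a finite direct product of topologically simple groups whenever $G$ is compactly generated, and also whenever $G$ has no hereditarily just infinite compact locally normal subgroup. The conclusion fails in general: we construct a hereditarily just infinite profinite group whose abstract commensurator is of mysterious type, answering a question of Barnea--Ershov--Weigel.
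\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

This article concerns totally disconnected, locally compact (\tdlc) groups that are built locally out of just infinite profinite groups. We begin with the local theory, which has its origin in work of J.~Wilson \cite{WilJI,WilNH}.

\begin{defn}
An infinite profinite group is \defbold{just infinite} if all its nontrivial closed normal subgroups are open, and \defbold{hereditarily just infinite} (\hji) if the same is true of each of its open subgroups.

Let $G$ be a \tdlc group. A subgroup $K$ is \defbold{locally normal} if $\N_G(K)$ is open. The elements of $G$ whose centralizer is open form the \defbold{quasi-centre} $\QZ(G)$. Following \cite{Reid}, $G$ has \defbold{property~\LD} if each closed locally normal subgroup has an open subgroup that occurs as a direct factor of an open subgroup of $G$.
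\end{defn}

\begin{thm}[{Reid, \cite[Theorem~1.7]{Reid}}]\label{intro:reid}
A \tdlc group has \LD if and only if it is locally isomorphic to the direct product of a family of finite simple groups and finitely many just infinite profinite groups.
\end{thm}

Here and below, empty products are allowed.

The global theory centres on the \defbold{discrete residual} $\Res(G)$, which is the intersection of the open normal subgroups of $G$. If it is trivial, $G$ is \defbold{residually discrete}. The starting point is the following trichotomy of Barnea--Ershov--Weigel.

\begin{thm}[{\cite[Theorem~5.4]{BEW}; see \cite[Theorem~1.5]{Reid}}]\label{intro:bew}
Suppose that the \tdlc group $G$ has trivial quasi-centre and a \hji compact open subgroup. Then $\Res(G)$ is trivial, or open and topologically simple, or open and residually discrete.
\end{thm}

In the last case $G$ is said to be of \defbold{mysterious type}. The groups of most interest in \cite{BEW} are the \defbold{abstract commensurators}, or \defbold{groups of germs}, $\ms{L}(U)$ of profinite groups $U$ with $\QZ(U)=\triv$ (see also \cite{CapDeM}). The group $\ms{L}(U)$ is a \tdlc group with trivial quasi-centre that has $U$ as an open subgroup, and every other such group embeds in $\ms{L}(U)$ as an open subgroup containing $U$. Barnea, Ershov and Weigel asked whether there is a \hji profinite group $U$ with $\ms{L}(U)$ of mysterious type \cite[Section~5]{BEW}. Reid \cite{Reid} observed that no group of mysterious type was known at all.

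For a group $G$ with \LD and trivial quasi-centre, Reid split $\Res(G)$ into finitely many direct factors, each locally isomorphic to a \hji group or to a just infinite branch group, and each topologically simple or residually discrete \cite[Theorems~4.8 and~4.11]{Reid}. This left two kinds of hypothetical residually discrete factor. He excluded the branch kind when $G$ is compactly generated \cite[Lemma~4.13]{Reid}. For the \hji kind he obtained a list of restrictions in the compactly generated case \cite[Theorem~1.12]{Reid}.

\subsection{Main results}

Our first theorem extends Theorem~\ref{intro:reid}. We keep the requirement that a locally normal subgroup should locally have a supplement commuting with it, but we allow the two subgroups to intersect.

\begin{defn}
A \tdlc group $G$ has \defbold{property~\LCF} if for every compact locally normal subgroup $K$, there are an open subgroup $L$ of $K$ and a compact subgroup $C$ of $\CC_G(L)$ such that $LC$ is open in $G$.
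\end{defn}

\begin{thm}[See Section~\ref{sec:LCF}]\label{thm:local}
For a \tdlc group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has \LCF;
\item there is a compact open subgroup $V$ of $G$ such that $V/\Z(V)$ is locally isomorphic to
\[
J_1 \times \dots \times J_n \times \prod_{i \in I} S_i,
\]
where the $J_k$ are just infinite profinite groups that are not virtually abelian and the $S_i$ are nonabelian finite simple groups.
\end{enumerate}
\end{thm}

The groups in Theorem~\ref{intro:reid} are those for which $V$ can be chosen to split over its centre, with the centre a product of groups of prime order and finitely many groups $\mathbb{Z}_p$. In Theorem~\ref{thm:local} both the centre and the extension are arbitrary. For instance, $\mathbb{Z}_p^{\mathbb{N}}$ and $\mathrm{SL}_2(5)^{\mathbb{N}}$ have \LCF but not \LD. Theorem~\ref{intro:reid} is an ingredient of the proof. The new point is that \LCF forces \LD to hold modulo the centre of a single open subgroup.

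If $\QZ(G)=\triv$, the two properties coincide, since $L \cap C$ is central in $LC$. In this setting we eliminate the residually discrete factors of the branch kind altogether, and those of the \hji kind in all compactly generated groups.

\begin{thm}[See Section~\ref{sec:residual}]\label{thm:global}
Suppose that the \tdlc group $G$ has \LD and trivial quasi-centre. Then
\[
\Res(G) = P_1 \times \dots \times P_n,
\]
where the $P_i$ are nondiscrete closed locally normal subgroups permuted by $\Aut(G)$, and each $P_i$ satisfies exactly one of the following:
\begin{enumerate}[(a)]
\item $P_i$ is topologically simple;
\item $P_i$ is residually discrete and its compact open subgroups are \hji
\end{enumerate}
If $G$ is compactly generated, then every $P_i$ is topologically simple.
\end{thm}

For $H \le G$, let $\Res_G(H)$ be the intersection of the open subgroups of $G$ normalized by $H$. Part (i) of the next corollary is proved in \cite[Theorem~1.14]{Reid} under the extra assumption that $H\Res_G(H)/\Res_G(H)$ is virtually polycyclic or that $G$ has no \hji compact locally normal subgroup. Part (ii) shows that no group satisfies the hypotheses of \cite[Theorem~1.12]{Reid}.

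\begin{cor}[See Section~\ref{sec:residual}]\label{cor:relative}
Suppose that the \tdlc group $G$ has \LD and trivial quasi-centre.
\begin{enumerate}[(i)]
\item For every compactly generated subgroup $H$ of $G$, the group $\Res_G(H)$ is a finite direct product of topologically simple locally normal subgroups of $G$.
\item If $\Res(G)$ is residually discrete, then every compactly generated open subgroup of $G$ has arbitrarily small compact open normal subgroups. In particular, a group of mysterious type is never compactly generated.
\end{enumerate}
\end{cor}

Finally, we show that case (b) of Theorem~\ref{thm:global} does occur, even for groups of germs. This answers the question of Barnea--Ershov--Weigel.

\begin{thm}[See Section~\ref{sec:example}]\label{thm:example}
There is a \hji profinite group $U$ with $\QZ(U)=\triv$ such that $\ms{L}(U)$ is of mysterious type. Moreover, $U$ is an open subgroup of a second-countable group of mysterious type that is an ascending union of compact open subgroups.
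\end{thm}

The group $U$ is an iterated wreath product of powers of alternating groups. We do not decide whether there is a pro-$p$ example. The treatment of the branch case in Section~\ref{sec:atomless} depends on the classification of finite simple groups, through a theorem of Liebeck--Saxl.

\section{Preliminaries}

We write $H \le_o G$ when $H$ is an open subgroup of $G$. Direct products have the product topology, and isomorphisms and automorphisms are topological. A subgroup $A$ is \defbold{virtually contained} in $B$ if $|A:A\cap B|$ is finite.

\subsection{The structure lattice}

Two closed subgroups of a \tdlc group $G$ are \defbold{locally equivalent} if their intersection is open in each of them. The classes $[K]$ of closed locally normal subgroups $K$, ordered by inclusion of suitable representatives, form the \defbold{structure lattice} $\lnorm(G)$ of Caprace--Reid--Willis \cite{CRW}. Its least and greatest elements are written $0$ and $\infty$. The group $\Aut(G)$ acts on $\lnorm(G)$, and $G$ acts by conjugation with open stabilizers. We collect the facts that we need from \cite{Reid}.

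\begin{prop}[{\cite[Section~2.1, Proposition~2.8, Lemmas~3.1--3.4, Corollary~3.8]{Reid}}]\label{prop:facts}
Suppose that $G$ has \LD and trivial quasi-centre.
\begin{enumerate}[(i)]
\item Every closed locally normal subgroup $K$ has \LD and trivial quasi-centre. In particular, if $K$ is discrete or abelian, then $K=\triv$.
\item $\lnorm(G)$ is a Boolean algebra, and each $\alpha \in \lnorm(G)$ has a largest closed locally normal representative $G(\alpha)$. Every closed locally normal representative of $\alpha$ has centralizer $G(\alpha^\perp)$. If $\alpha_1,\dots,\alpha_m$ are pairwise disjoint with join $\infty$, then the groups $G(\alpha_i)$ generate an open subgroup $G(\alpha_1) \times \dots \times G(\alpha_m)$.
\item Every open subgroup of $G$ has only finitely many fixed points in $\lnorm(G)$.
\item Every compact open subgroup of $G$ has only finitely many open subgroups of any given index.
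\end{enumerate}
\end{prop}

In this situation $G(\alpha)$ fixes every $\gamma \le \alpha^\perp$. If $K$ is closed and locally normal, then $K \times \CC_G(K)$ is open. Hence the locally normal subgroups of $K$ are locally normal in $G$, and we may identify $\lnorm(K)$ with the set of elements of $\lnorm(G)$ below $[K]$. A \defbold{partition} of $\beta \in \lnorm(G)$ is a finite set of nonzero, pairwise disjoint elements with join $\beta$.

\subsection{Just infinite groups and discrete residuals}

\begin{thm}[{\cite[Theorems~A and~D(ii)]{ReidJI}, \cite[Corollary~2.11]{Reid}}]\label{thm:ji}
Let $U$ be a just infinite profinite group that is not virtually abelian.
\begin{enumerate}[(i)]
\item Each open subgroup of $U$ contains all but finitely many open normal subgroups of $U$.
\item Only finitely many open normal subgroups of $U$ are isomorphic to a given proper open normal subgroup.
\item $U$ has no nontrivial abelian locally normal subgroup.
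\end{enumerate}
\end{thm}

Residual discreteness passes to subgroups. If $G$ is residually discrete and $W \le U$ are compact open subgroups, then by compactness of $U \setminus W$ there is an open normal subgroup $K$ of $G$ with $K \cap U \le W$.

\begin{thm}[{\cite[Corollary~4.1]{CM}}]\label{thm:CM}
In a compactly generated residually discrete \tdlc group, the compact open normal subgroups form a base of identity neighbourhoods.
\end{thm}

\begin{thm}[{\cite[Theorem~B]{ReidDistal}; see \cite[Lemma~2.15]{Reid}}]\label{thm:envelope}
Each compactly generated subgroup $H$ of a \tdlc group $G$ lies in a compactly generated open subgroup $E$ with $\Res(E)=\Res_G(H)$.
\end{thm}

\subsection{Primitive groups with elements of small support}

The \defbold{support} of a permutation group is the set of points moved by at least one of its elements.

\begin{thm}[{Liebeck--Saxl, \cite[Theorem~2]{LS}}]\label{thm:LS}
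Let $F$ be a primitive permutation group on a finite set $\Omega$, and suppose that some nontrivial element moves fewer than $|\Omega|/3$ points. Then there are a set $\Delta$ with $|\Delta| \ge 5$ and integers $r \ge 1$ and $1 \le k \le |\Delta|/2$ such that
\[
\Alt(\Delta)^r \le F \le \Sym(\Delta) \wr \Sym(r),
\]
in the product action on $\Omega = \Lambda^r$, where $\Lambda$ is the set of $k$-element subsets of $\Delta$.
\end{thm}

\begin{lem}\label{lem:primitive}
Let $F$ be a primitive permutation group on a finite set $\Omega = \Omega_1 \sqcup \dots \sqcup \Omega_m$, where $m \ge 4$ and the $\Omega_i$ have equal size. Suppose that each $\Omega_i$ is the support of a subgroup $A_i$ of $F$. Then every nontrivial normal subgroup of $F$ has an element that maps $\Omega_1$ onto $\Omega_2$.
\end{lem}

\begin{proof}
Elements of $A_i$ move at most a quarter of the points, so Theorem~\ref{thm:LS} applies. An element that permutes the $r$ coordinates nontrivially has at most $|\Omega|/|\Lambda|$ fixed points, since one coordinate of a fixed point determines another. Hence each $A_i$ lies in $\Sym(\Delta)^r$. If $A_i$ and $A_j$, with $i \neq j$, acted nontrivially in two different coordinates, then their supports would meet. So all the $A_i$ act in one and the same coordinate, say the first, and $\Omega_i = \Lambda_i \times \Lambda^{r-1}$ for pairwise disjoint subsets $\Lambda_i$ of $\Lambda$ of equal size.

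Suppose $k \ge 2$. Take $x \in A_1$, $y \in A_2$ and $a,b \in \Delta$ with $xa \neq a$ and $yb \neq b$. Since $2 \le k \le |\Delta|-2$, some $k$-element subset of $\Delta$ contains exactly one of $a,xa$ and exactly one of $b,yb$. This subset lies in $\Lambda_1 \cap \Lambda_2$, which is impossible. Thus $k=1$, and so some element of $\Alt(\Delta)^r$ maps $\Omega_1$ onto $\Omega_2$.

By primitivity, $F$ permutes the coordinates transitively. Therefore $\Alt(\Delta)^r$ is a minimal normal subgroup of $F$. Its centralizer is trivial, so it lies in every nontrivial normal subgroup.
\end{proof}

\section{Groups whose locally normal subgroups are locally central factors}\label{sec:LCF}

\subsection{First observations}

In the definition of \LCF, the groups $L$ and $C$ can be replaced by any open subgroups of themselves. Hence \LCF is invariant under local isomorphism, and it is enough to study profinite groups. A profinite group $U$ has \LCF exactly when each closed locally normal subgroup has an open subgroup $L$ with $L\CC_U(L)$ open.

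\begin{lem}\label{lem:hered}
Let $U$ be a profinite group with \LCF and let $N$ be a closed locally normal subgroup. Then $N$ has \LCF. If $N$ is abelian, then some open subgroup of $N$ has open centralizer in $U$.
\end{lem}

\begin{proof}
Take $M \le_o N$ with $M\CC_U(M)$ open. If $N$ is abelian, this product is just $\CC_U(M)$, which proves the last assertion. In general, let $K$ be a closed locally normal subgroup of $N$. Then $K \cap M$ is normalized by the open subgroup $\N_M(K)\CC_U(M)$ of $U$. So there is $L \le_o K \cap M$ with $L\CC_U(L)$ open in $U$, and then $L\CC_N(L) = N \cap L\CC_U(L)$ is open in $N$.
\end{proof}

\begin{lem}\label{lem:commuting}
A profinite group with \LCF has no infinite sequence $A_1,A_2,\dots$ of nonabelian nilpotent closed normal subgroups such that $[A_i,A_j]=\triv$ for all $i \neq j$.
\end{lem}

\begin{proof}
Suppose there is such a sequence, and let $N$ be the closed subgroup that it generates. Then $N$ has \LCF by Lemma~\ref{lem:hered}, and $\Z(A_i) \le \Z(N)$ for all $i$. Choose $x_i$ in the second centre of $A_i$ and $y_i \in A_i$ with $[x_i,y_i] \neq 1$. The closed subgroup $K$ generated by $\Z(N)$ and all the $x_i$ is abelian. It is normal in $N$, because the $x_i$ are central modulo $\Z(N)$. Hence there is $L \le_o K$ with $\CC_N(L)$ open in $N$.

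The pair of cosets $(x_iL,\, y_i\CC_N(L))$ takes finitely many values, so it takes the same value at three distinct indices $i,j,k$. Then $x_j\inv x_i \in L$ commutes with $y_k\inv y_i \in \CC_N(L)$. As $x_j$ and $y_k$ commute with each other and with $A_i$, we obtain $[x_i,y_i]=1$, a contradiction.
\end{proof}

\subsection{Abelian locally normal subgroups}

Lemma~\ref{lem:commuting} will be used twice: first to gather the abelian locally normal subgroups into one centre, and then to show that no infinite ones reappear in the quotient.

\begin{lem}\label{lem:centre}
A profinite group $U$ with \LCF has an open subgroup $V$ such that every abelian closed locally normal subgroup of $U$ is virtually contained in $\Z(V)$.
\end{lem}

\begin{proof}
Let $\mc{F}$ be the set of finite products $\Z(W_1)\cdots\Z(W_k)$, where the $W_i$ are open normal subgroups of $U$. Each member of $\mc{F}$ is a closed normal subgroup with open centralizer, and is nilpotent by Fitting's theorem. Let $A$ be the union of the directed set $\mc{F}$.

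Suppose that $W \cap A$ is nonabelian for every open normal subgroup $W$. Then we can recursively choose nonabelian groups
\[
A_n = F_n \cap \bigcap_{i<n}\CC_U(A_i), \qquad F_n \in \mc{F},
\]
contrary to Lemma~\ref{lem:commuting}. So $W \cap A$ is abelian for some open normal subgroup $W$, and so is its closure $W \cap \ol{A}$. By Lemma~\ref{lem:hered} there is $L \le_o W \cap \ol{A}$ such that $V = \CC_U(L)$ is open. Since $L \le \Z(V)$, the group $\ol{A}$ is virtually contained in $\Z(V)$.

Now let $B$ be any abelian closed locally normal subgroup. By Lemma~\ref{lem:hered}, some $B_1 \le_o B$ is centralized by an open normal subgroup $W_1$ of $U$. Then $B_1 \cap W_1 \le \Z(W_1) \le A$, so $B$ is virtually contained in $\Z(V)$.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $V$ be a profinite group with \LCF in which every abelian closed locally normal subgroup is virtually contained in $Z = \Z(V)$. Then $V/Z$ has \LD and has no infinite abelian closed locally normal subgroup.
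\end{lem}

\begin{proof}
Let $K/Z$ be a closed locally normal subgroup of $V/Z$. Take $L \le_o K$ such that $LC$ is open, where $C = \CC_V(L)$. Replacing $L$ by $LZ$ does not change $C$, so we may assume $Z \le L$. The group $L \cap C$ is central in $LC$, hence abelian and locally normal, and so $(L \cap C)/Z$ is finite. Choose $C_1/Z \le_o C/Z$ meeting this finite group trivially. Then $L/Z \times C_1/Z$ is open in $V/Z$, which proves \LD.

Suppose that $N/Z$ is an infinite abelian closed locally normal subgroup of $V/Z$. As above, after passing to an open subgroup of $N$ containing $Z$, we may assume that $N\CC_V(N)$ is open. Every closed subgroup $K$ with $Z \le K \le N$ is then normal in $N\CC_V(N)$, hence locally normal in $V$. By hypothesis, such a group $K$ is nonabelian whenever $K/Z$ is infinite. In particular, the procyclic subgroups of $N/Z$ are finite, so $N/Z$ is a torsion group.

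An infinite abelian torsion profinite group has finite exponent, so it contains an infinite direct power of a group of prime order. It therefore has an infinite closed subgroup of infinite index. We use this to construct closed subgroups $N=N_0 \ge N_1 \ge \dots$ containing $Z$, with every $N_i/Z$ infinite. Given $N_{i-1}$, take an infinite closed subgroup $K/Z$ of infinite index in $N_{i-1}/Z$. Take $Z \le A_i \le_o K$ with $A_i\CC_V(A_i)$ open, and put $N_i = \CC_{N_{i-1}}(A_i)$. Then $A_iN_i$ is open in $N_{i-1}$, so $N_i/Z$ is indeed infinite.

The groups $A_i$ are nilpotent and normal in $N$. They are nonabelian because $A_i/Z$ is infinite, and they commute pairwise because $A_j \le N_i$ for $j>i$. Since $N$ has \LCF, this contradicts Lemma~\ref{lem:commuting}.
\end{proof}

\subsection{Characterization of property~(LCF)}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose $G$ has \LCF. By Lemmas~\ref{lem:centre} and~\ref{lem:quotient}, there is a compact open subgroup $V$ such that $V/\Z(V)$ has \LD and has no infinite abelian closed locally normal subgroup. Apply Theorem~\ref{intro:reid} to $V/\Z(V)$. In the resulting product, no just infinite factor is virtually abelian, and only finitely many simple factors are abelian. Discarding the latter, we obtain (ii).

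Conversely, let $V$ be as in (ii), and put $Z = \Z(V)$ and $H = V/Z$. Then $H$ has \LD by Theorem~\ref{intro:reid}. Consider an abelian locally normal subgroup of the product displayed in (ii). Its projection to each $J_k$ is trivial by Theorem~\ref{thm:ji}(iii), and its projection to $S_i$ is normal, hence trivial, for all but finitely many $i$. It follows that the abelian locally normal subgroups of $H$ are finite.

We claim that if $M$ is a closed locally normal subgroup of $H$, then $D = \ol{[M,M]}$ is open in $M$. By \LD there is an open subgroup $D_1 \times E$ of $H$ with $D_1 \le_o D$, and $D_1 \times (M \cap E)$ is open in $M$. Since $D \cap E$ is finite, there is an open normal subgroup $W$ of $H$ with $D \cap E \cap W = \triv$. Now $M \cap E \cap W$ is abelian and locally normal, hence finite. So $M \cap E$ is finite, which proves the claim.

Let $K$ be a closed locally normal subgroup of $V$. By \LD, there is an open subgroup $L_1/Z \times C/Z$ of $H$ with $L_1 \le_o KZ$. For $x \in L_1$, the map $c \mapsto [x,c]$ is a continuous homomorphism from $C$ to $Z$. Hence $L_1$ centralizes $C_1 = \ol{[C,C]}Z$, which is open in $C$ by the claim. The group $L = K \cap L_1$ is open in $K$ and satisfies $LZ = L_1$, so $LC_1 = L_1C_1$ is open in $V$. Thus $V$ has \LCF, and so does $G$.
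\end{proof}

\section{Global structure}

To exclude a residually discrete factor $P$ of $\Res(G)$, we look for a proper open subgroup of $P$ that is invariant under $\N_G(P)$. We give two independent ways of finding one.

\subsection{Groups with atomless structure lattice}\label{sec:atomless}

The structure lattice of a group locally isomorphic to a just infinite profinite branch group has no atoms, and this is the only feature of branch groups that we use.

\begin{defn}
Let $H$ be an open subgroup of a \tdlc group $G$. An \defbold{$H$-block} is a nonzero element $\omega \in \lnorm(G)$ such that for each $h \in H$, either $h\omega = \omega$ or $h\omega \wedge \omega = 0$.
\end{defn}

Blocks play the role of the basal subgroups in Wilson's theory \cite{WilNH}.

\begin{lem}\label{lem:blocks}
Suppose that $G$ has \LD and trivial quasi-centre. Let $H \le_o G$ and let $U$ be a compact open subgroup of $H$.
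\begin{enumerate}[(i)]
\item Every $H$-invariant set of pairwise disjoint nonzero elements of $\lnorm(G)$ is finite. In particular, every $H$-block has finite $H$-orbit.
\item Let $\alpha_1,\dots,\alpha_m$ be pairwise disjoint with join $\infty$. An $H$-block that does not lie below any $\alpha_i$ is fixed by the open subgroup $\prod_{i}(U \cap G(\alpha_i))$. In particular, there are only finitely many such blocks.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The $U$-orbits in such a set are finite, and their joins are distinct fixed points of $U$. By Proposition~\ref{prop:facts}(iii), there are finitely many orbits.

(ii) Let $\omega$ be such a block. Each $u \in U \cap G(\alpha_i)$ fixes the nonzero element $\omega \wedge \alpha_i^\perp$. So $u\omega \wedge \omega \neq 0$, and hence $u\omega=\omega$. Finiteness again follows from Proposition~\ref{prop:facts}(iii).
\end{proof}

\begin{prop}\label{prop:orbits}
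Let $P$ be a residually discrete \tdlc group with \LD and trivial quasi-centre, such that $\lnorm(P)$ has no atoms. Then every orbit of $P$ on $\lnorm(P)$ is finite.
\end{prop}

\begin{proof}
Note first that every compactly generated open subgroup $H$ of $P$ has finite orbits. Indeed, by Theorem~\ref{thm:CM}, each $\alpha \in \lnorm(P)$ is fixed by an open normal subgroup of $H$. That subgroup fixes the whole orbit $H\alpha$ pointwise, so Proposition~\ref{prop:facts}(iii) applies. Consequently, if $H$ fixes $\beta \neq 0$, then every partition of $\beta$ has an $H$-invariant refinement. As there are no atoms, $\beta$ has $H$-invariant partitions with arbitrarily many parts.

Let $\mc{A}$ be the subalgebra of $\lnorm(P)$ consisting of the elements with finite $P$-orbit. The main step is to prove that $\mc{A}$ has no atoms. Suppose that $\beta$ is an atom of $\mc{A}$, and let $Q$ be its stabilizer, an open subgroup of finite index in $P$. Every $\gamma$ with $0<\gamma<\beta$ has infinite $Q$-orbit, so by Lemma~\ref{lem:blocks}(i) it is not a $Q$-block.

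We will use the following construction twice. Let $H_0$ be a compactly generated open subgroup of $Q$ and let $W \le_o H_0$. Only finitely many $\gamma$ with $0<\gamma<\beta$ are fixed by $W$. For each of them, adjoin to $H_0$ an element of $Q$ witnessing that $\gamma$ is not a $Q$-block. This gives a compactly generated open subgroup $H$ of $Q$ containing $H_0$ such that:
\begin{enumerate}[(1)]
\item $W$ fixes no $H$-block strictly below $\beta$;
\item every normal subgroup $N$ of $H$ containing $W$ is transitive on every $H$-invariant partition of $\beta$.
\end{enumerate}
To see (2), observe that the $N$-fixed elements below $\beta$ form a finite $H$-invariant Boolean algebra. Its atoms are $H$-blocks fixed by $W$, so by (1) this algebra is $\{0,\beta\}$.

Fix a compact open subgroup $U$ of $Q$, and apply the construction with $W=H_0=U$ to obtain a group $H_1$. Choose an $H_1$-invariant partition $\{\alpha_1,\dots,\alpha_m\}$ of $\beta$ with $m \ge 4$. By (2), $H_1$ permutes it transitively. Put
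\[
\alpha_0 = \beta^\perp, \qquad A_i = U \cap P(\alpha_i), \qquad V = A_0 \times A_1 \times \dots \times A_m.
\]

Now let $K$ be any open normal subgroup of $P$. Apply the construction with $H_0=H_1$ and $W = K \cap V$ to obtain a group $H$. Among the $H$-invariant partitions of $\beta$ with at least two parts, let $\Omega$ be one of least size. By (2), $K \cap H$ is transitive on $\Omega$, and by minimality the action of $H$ on $\Omega$ is primitive.

Each $\omega \in \Omega$ is an $H$-block strictly below $\beta$, so by (1) it is not fixed by $V$. Lemma~\ref{lem:blocks}(ii) now shows that $\Omega$ is the disjoint union of the sets
\[
\Omega_i = \{\omega \in \Omega \mid \omega \le \alpha_i\} \qquad (1 \le i \le m).
\]
These have equal size, since $H_1$ permutes them transitively. The group $A_i$ fixes every element of $\Omega \setminus \Omega_i$. It fixes no $\omega \in \Omega_i$, because all the other factors of $V$ fix $\omega$ and $V$ does not. We can therefore apply Lemma~\ref{lem:primitive} to the images of $H$ and $K \cap H$ in $\Sym(\Omega)$. We obtain $k \in K$ with $k\Omega_1=\Omega_2$, that is, $k\alpha_1=\alpha_2$.

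We finish with the usual commutator argument for rigid stabilizers (compare \cite{Gri}). For $x,y \in P(\alpha_1)$, the element $kxk\inv \in P(\alpha_2)$ commutes with $y$, so $[x,y] \in K$. Since $\alpha_1$ was chosen independently of $K$ and $P$ is residually discrete, $P(\alpha_1)$ is abelian. This contradicts Proposition~\ref{prop:facts}(i). Thus $\mc{A}$ has no atoms.

Finally, let $\alpha \in \lnorm(P)$ be arbitrary, and let $\mc{S}$ be the set of $P$-blocks lying below neither $\alpha$ nor $\alpha^\perp$. By Lemma~\ref{lem:blocks}, $\mc{S}$ is a finite subset of $\mc{A}$. For each $\sigma \in \mc{S}$ choose $\sigma' \in \mc{A}$ with $0<\sigma'<\sigma$. The $P$-orbits of the elements $\sigma'$ generate a finite $P$-invariant subalgebra of $\mc{A}$. Its atoms are $P$-blocks with join $\infty$, and none of them belongs to $\mc{S}$. Hence $\alpha$ is a join of some of these atoms, so $\alpha \in \mc{A}$.
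\end{proof}

\begin{cor}\label{cor:resfin}
Let $P$ be as in Proposition~\ref{prop:orbits}. Then the open characteristic subgroups of finite index in $P$ have trivial intersection.
\end{cor}

\begin{proof}
Let $\mc{B}_n$ be the set of elements of $\lnorm(P)$ whose $P$-orbit has size at most $n$, and let $U$ be a compact open subgroup. The intersection of the open subgroups of $U$ of index at most $n$ fixes $\mc{B}_n$ pointwise. By parts (iv) and (iii) of Proposition~\ref{prop:facts}, $\mc{B}_n$ is finite. It is also $\Aut(P)$-invariant, so the kernel of the action of $P$ on $\mc{B}_n$ is an open characteristic subgroup of finite index.

By Proposition~\ref{prop:orbits}, the intersection $N$ of these kernels acts trivially on $\lnorm(P)$. The open subgroup $N \times \CC_P(N)$ then fixes every element below $[N]$, so there are only finitely many such elements. Since there are no atoms, $[N]=0$, and hence $N=\triv$.
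\end{proof}

\subsection{Finitely generated groups of automorphisms}

For cyclic $\Gamma$, the next proposition follows from \cite[Lemma~4.10]{Reid}, and Reid iterates that case to treat polycyclic groups. We handle all the generators at once by following the Haar measure of $K \cap U$ along the $\Gamma$-orbit of a normal subgroup $K$.

\begin{prop}\label{prop:fg}
Let $P$ be a residually discrete \tdlc group with a compact open subgroup $U$ that is just infinite and not virtually abelian. Let $\Gamma$ be a finitely generated subgroup of $\Aut(P)$. Then every open normal subgroup of $P$ contains a $\Gamma$-invariant open normal subgroup of $P$.
\end{prop}

\begin{proof}
Let $\mu$ be a left Haar measure on $P$, and let $\delta\colon \Gamma \to \mathbb{R}_{>0}$ be the homomorphism such that $\mu(g(X)) = \delta(g)\mu(X)$ for all compact sets $X$. Let $\Sigma$ be a finite symmetric generating set of $\Gamma$ containing the identity, and put $W = \bigcap_{s \in \Sigma}s\inv(U)$.

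By Theorem~\ref{thm:ji}(i), each of the groups $s\inv(U)$ has only finitely many open normal subgroups $N$ that are not contained in $W$. Choose $0<\varepsilon \le \mu(U)$ such that $\mu(N \cap W) \ge \varepsilon$ for all these $N$, as $s$ ranges over $\Sigma$. Call an open normal subgroup $K$ of $P$ \defbold{small} if $\mu(K \cap U) < \varepsilon$. Since $P$ is residually discrete and $U$ is infinite, every open normal subgroup contains a small one.

Let $K$ be small and let $s \in \Sigma$. The open normal subgroup $K \cap s\inv(U)$ of $s\inv(U)$ meets $W$ in a set of measure less than $\varepsilon$, so it is contained in $W$. Thus $K \cap s\inv(U) = K \cap W$ for every $s \in \Sigma$, including $s=1$. Applying $s$, we obtain
\begin{equation}\label{eq:small}
s(K) \cap U = s(K \cap U).
\end{equation}
In particular, $s(K)$ is small if $\delta(s) \le 1$.

Suppose $\delta(s)<1$ for some $s \in \Sigma$. By induction, $s^n(K \cap U) = s^n(K) \cap U$ for all $n \ge 0$. These are isomorphic proper open normal subgroups of $U$ with distinct measures, contrary to Theorem~\ref{thm:ji}(ii). As $\Sigma$ is symmetric, it follows that $\delta$ is trivial.

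Hence $\Gamma$ permutes the small subgroups. By \eqref{eq:small} and induction on word length, $g(K) \cap U = g(K \cap U)$ for all $g \in \Gamma$. By Theorem~\ref{thm:ji}(ii) again, there are only finitely many distinct groups $g(K) \cap U$. Therefore the $\Gamma$-invariant normal subgroup $\bigcap_{g \in \Gamma}g(K)$ is open.
\end{proof}

\subsection{The discrete residual}\label{sec:residual}

The decomposition in the first two paragraphs of the next proof follows \cite[proof of Theorem~4.11]{Reid}.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $R = \Res(G)$. Suppose that $O \le_o R$ is normalized by a finite index subgroup of $G$, and let $O_1$ be the intersection of its conjugates. Then $O_1 \times \CC_G(R)$ is an open normal subgroup of $G$, so it contains $R$. Since $R \cap \CC_G(R)=\triv$, we conclude that $O=R$.

By Proposition~\ref{prop:facts}, the fixed points of $R$ on $\lnorm(R)$ form a finite Boolean algebra. Let $\alpha_1,\dots,\alpha_n$ be its atoms and put $P_i = R(\alpha_i)$. These groups are permuted by $\Aut(G)$ and their direct product is open in $R$, so it equals $R$. Fix $P = P_i$, and let $G_0 = \bigcap_j \N_G(P_j)$, an open subgroup of finite index. Multiplying an open subgroup of $P$ by the other factors and using the first paragraph, we see that
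\begin{equation}\label{eq:noinv}
\text{no proper open subgroup of $P$ is normalized by $G_0$.}
\end{equation}
A nontrivial closed normal subgroup of $P$ is nondiscrete and normal in $R$, so it is open in $P$ by the minimality of $\alpha_i$. Thus if $\Res(P) \neq \triv$, then $\Res(P)=P$ by \eqref{eq:noinv}, and $P$ is topologically simple. Cases (a) and (b) exclude each other because $P$ is nondiscrete.

Suppose from now on that $P$ is residually discrete. By \eqref{eq:noinv} and Corollary~\ref{cor:resfin}, $\lnorm(P)$ has at least one atom. By Lemma~\ref{lem:blocks}(i), it has finitely many, say $\beta_1,\dots,\beta_m$. Their join $\beta$ is fixed by $P$, so $P(\beta)$ is normal and hence open in $P$. Thus $P(\beta_1) \times \dots \times P(\beta_m)$ is an open characteristic subgroup of $P$, and it equals $P$ by \eqref{eq:noinv}. Now $P(\beta_1)$ is normal in $P$, hence open, so $\lnorm(P) = \{0,\infty\}$. In view of Proposition~\ref{prop:facts}(i), every compact open subgroup of $P$ is \hji and not virtually abelian. This proves (b).

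Suppose in addition that $G$ is compactly generated. Then so is $G_0$, and the discrete group $G_0/P\CC_{G_0}(P)$ is finitely generated. So $G_0 = P\CC_{G_0}(P)\Gamma$ for some finitely generated subgroup $\Gamma$. By Proposition~\ref{prop:fg}, $\Gamma$ normalizes a proper open normal subgroup of $P$. This subgroup is normalized by $G_0$, contradicting \eqref{eq:noinv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
For (i), apply Theorem~\ref{thm:global} to the open subgroup $E$ given by Theorem~\ref{thm:envelope}.

For (ii), let $E$ be a compactly generated open subgroup of $G$. Then $\Res(E) \le \Res(G)$, so $\Res(E)$ is residually discrete. By Theorem~\ref{thm:global} it is also a product of nondiscrete topologically simple groups. Hence $\Res(E)=\triv$, and Theorem~\ref{thm:CM} applies. A group of mysterious type has \LD by Theorem~\ref{intro:reid} and is not residually discrete, so it cannot be compactly generated.
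\end{proof}

\section{A group of germs of mysterious type}\label{sec:example}

The idea of obtaining \hji groups from iterated wreath products of nonabelian finite simple groups is due to Wilson \cite{WilLarge}. We alternate three operations. The first enlarges the finite group constructed so far, and governs the global normal subgroup structure. The second is a regular wreath product, which provides the \hji property. The third is a wreath product chosen to restrict the local automorphisms of the limit.

\subsection{The construction}

\begin{lem}\label{lem:enlarge}
Let $F$ be a finite group and let $R \unlhd F$. Then there are a finite group $F^+ \ge F$ and a minimal normal subgroup $R^+$ of $F^+$ containing $R$, such that every $K \unlhd R$ is of the form $K^+ \cap R$ for some $K^+ \unlhd R^+$.
\end{lem}

\begin{proof}
The group $F$ acts faithfully on
\[
X = \bigsqcup_{K \unlhd R} (F/K) \times \{1,\dots,6|K|\}
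\]
by left multiplication on the first coordinate. Divide $X$ into the cells $(fR/K) \times \{1,\dots,6|K|\}$, for $K \unlhd R$ and $fR \in F/R$. Every cell has size $6|R|$. Let $F^+$ be the stabilizer of this partition in $\Sym(X)$, and let $R^+$ be the product of the alternating groups on the cells. Then $F \le F^+$ and $R^+$ is a minimal normal subgroup of $F^+$. The group $R$ preserves each cell, and acts on it by even permutations because $6|K|$ is even. So $R \le R^+$. Given $K \unlhd R$, take $K^+$ to be the kernel of the action of $R^+$ on the cell $(R/K) \times \{1,\dots,6|K|\}$.
\end{proof}

We define finite groups $R_n \unlhd F_n$ recursively, starting from $R_0=F_0=\triv$. Given $R_n \unlhd F_n$, take $R_n^+ \unlhd F_n^+$ as in Lemma~\ref{lem:enlarge}. Choose two nonabelian simple alternating groups $S_n$ and $T_n$, not isomorphic to each other or to any chosen earlier. Take $S_n$ large enough to have subgroups $L_{n,a}$, for $a \in F_n^+$, of pairwise distinct orders. Put
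\begin{align*}
C_n &= S_n^{F_n^+}, & E_n &= C_n \rtimes F_n^+, & L_n &= \prod_{a \in F_n^+}L_{n,a} < C_n,\\
D_n &= T_n^{E_n/L_n}, & F_{n+1} &= D_n \rtimes E_n, & B_n &= D_nC_n,
\end{align*}
where $F_n^+$ and $E_n$ permute the simple factors of $C_n$ and $D_n$ respectively by left multiplication on the index sets. Then $F_{n+1} = B_n \rtimes F_n^+$, and we set $R_{n+1} = B_nR_n^+$.

For $n \ge j$, let $U_{j,n}$ be the subgroup $B_{n-1}\cdots B_jF_j$ of $F_n$. Then $U_{j,n+1} = B_n \rtimes U_{j,n}$, so we can form the profinite group $U_j = \varprojlim_n U_{j,n}$. For $n>j$, the inclusions $U_{j,n} \le U_{j+1,n}$ are compatible with the projections and have constant index $|F_j^+:F_j|$. Thus $U_j$ is an open subgroup of $U_{j+1}$. For the rest of the article we set
\[
U = U_0, \qquad G = \bigcup_{j \ge 0}U_j,
\]
where $G$ is topologized so that each $U_j$ is a compact open subgroup. This is a second-countable \tdlc group.

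Let $V_n$ be the kernel of the projection $U_n \to F_n$. Under the projection $U_{n+1} \to F_{n+1}$, the preimage of $B_n$ is $V_n$. Let $V'_n$ be the preimage of $D_n$. We obtain a series
\begin{equation}\label{eq:series}
U = V_0 > V'_0 > V_1 > V'_1 > \cdots
\end{equation}
of open normal subgroups of $U$ with trivial intersection, with $V_n/V'_n = C_n$ and $V'_n/V_{n+1}=D_n$. Moreover $U_{n+1}/V'_n = E_n$ and $U_{n+1}/V_n = F_n^+$. Write $\pi_n\colon U_{n+1} \to F_n^+$ for the last quotient map. By construction,
\begin{equation}\label{eq:pi}
\pi_n(u) \in R_n \quad\text{and}\quad \pi_{n+1}(u) \in B_n\pi_n(u) \qquad\text{for all } u \in U.
\end{equation}

\begin{lem}\label{lem:hji}
Every nontrivial closed locally normal subgroup of $G$ is open. Consequently $U$ is \hji and $\QZ(G)=\triv$.
\end{lem}

\begin{proof}
We use a standard fact about a finite permutational wreath product $S^\Omega \rtimes X$ with $S$ nonabelian simple: if a subgroup $M$ is normalized by $S^\Omega$ and has no fixed point on $\Omega$, then $M \ge S^\Omega$. Indeed, suppose that $h \in M$ moves $\omega$, and let $x,y$ lie in the simple factor indexed by $\omega$. Then $M$ contains $z = xhx\inv h\inv$, and hence it contains $zyz\inv y\inv = xyx\inv y\inv$.

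Let $N$ be a nontrivial closed locally normal subgroup of $G$. For large $n$, the compact group $M = N \cap U_{n+1}$ is normalized by $V_n$ and is not contained in $V_n$. Fix such an $n$ and let $k \ge n$. Then $\pi_k(M)$ is nontrivial, so it has no fixed point in the regular action of $F_k^+$. Hence the image of $M$ in $E_k$ contains $C_k$. The group $C_k$ is normal in $E_k$ and is not contained in $L_k$, so it has no fixed point on $E_k/L_k$. Hence the image of $M$ in $F_{k+1}$ contains $D_k$, and therefore contains $B_k$. In other words, $V_k \le MV_{k+1}$ for all $k \ge n$. It follows that $V_n \le \bigcap_{k \ge n} MV_k = M$, so $N$ is open.

In particular, $U$ is \hji Each element of $\QZ(G)$ topologically generates an abelian locally normal subgroup. No $V_n$ is abelian, so this subgroup is not open, and thus it is trivial.
\end{proof}

\subsection{Local automorphisms}

From now on, let $\widehat{G}$ be any \tdlc group with trivial quasi-centre that has $G$ as an open subgroup. By Lemma~\ref{lem:hji}, both $G$ and $\ms{L}(U)$ are possible choices. We show that on all sufficiently deep layers $C_n$, an element of $\widehat{G}$ permutes the simple factors in the same way as an element of $F_n^+$.

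\begin{lem}\label{lem:rigid}
Let $g \in \widehat{G}$. For all sufficiently large $n$, the element $g$ normalizes $V_n$ and $V'_n$, and there is a unique $f_n(g) \in F_n^+$ with the following property: for every $a \in F_n^+$, conjugation by $g$ takes the simple factor of $V_n/V'_n = C_n$ indexed by $a$ to the one indexed by $f_n(g)a$.
\end{lem}

\begin{proof}
Choose $l$ with $V_l \le gUg\inv$. If $Y$ is a sufficiently deep term of \eqref{eq:series}, then $gYg\inv \le V_l$. In that case $gYg\inv$ is normal in $V_l$, hence subnormal in $U$. The image of $gYg\inv$ in $U/Y$ is therefore both a subnormal subgroup of $U/Y$ and a continuous quotient of $Y$. Each of its composition factors must then occur in \eqref{eq:series} both above and below $Y$. The groups $S_0,T_0,S_1,T_1,\dots$ are pairwise nonisomorphic, so this image is trivial and $gYg\inv \le Y$. Applying the same argument to $g\inv$, we see that $g$ normalizes all sufficiently deep terms of \eqref{eq:series}.

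For large $n$, it follows that $g$ induces an automorphism of $B_n = V_n/V_{n+1}$ preserving $D_n$. This automorphism permutes the simple factors of $D_n$, and hence permutes their normalizers in $B_n$, which are the groups $D_n\,eL_ne\inv$ for $e \in E_n$. So the automorphism $\theta$ of $C_n = B_n/D_n$ induced by $g$ satisfies $\theta(L_n) = eL_ne\inv$ for some $e \in E_n$.

Let $f$ be the image of $e$ in $F_n^+$. For each $b \in F_n^+$, the group $eL_ne\inv$ meets the simple factor indexed by $fb$ in a subgroup of order $|L_{n,b}|$. If $\theta$ takes the factor indexed by $a$ to the factor indexed by $fb$, then this intersection also has order $|L_{n,a}|$, and so $a=b$. We may thus take $f_n(g)=f$. Uniqueness follows by taking $a=1$.
\end{proof}

By uniqueness, for any given $g,h \in \widehat{G}$ we have
\begin{equation}\label{eq:mult}
f_n(gh) = f_n(g)f_n(h) \quad\text{and}\quad f_n(g\inv) = f_n(g)\inv \qquad\text{for all sufficiently large } n.
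\end{equation}
Also, $f_n(u) = \pi_n(u)$ for $u \in U$.

\subsection{Open normal subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Given Lemma~\ref{lem:hji}, it remains to show that $\Res(\widehat{G})$ is open and residually discrete.

Let $N$ be an open normal subgroup of $\widehat{G}$, and choose $n \ge 1$ with $V_{n-1} \le N$. Then $\pi_n(N \cap U_{n+1})$ is a normal subgroup of $F_n^+$ containing $\pi_n(V_{n-1}) = B_{n-1}$, which is a nontrivial subgroup of $R_n^+$. As $R_n^+$ is a minimal normal subgroup, we have
\[
\pi_n(N \cap U_{n+1}) \ge R_n^+ \ge \pi_n(U).
\]
Since $N$ also contains $\ker \pi_n = V_n$, it contains $U$. Thus $U \le \Res(\widehat{G})$, so $\Res(\widehat{G})$ is open.

Now put
\[
\widehat{R} = \{g \in \widehat{G} \mid f_n(g) \in R_n^+ \text{ for all sufficiently large } n\}.
\]
By \eqref{eq:mult}, this is a normal subgroup of $\widehat{G}$, and by \eqref{eq:pi} it contains $U$. Hence $\Res(\widehat{G}) \le \widehat{R}$, and it suffices to prove that $\widehat{R}$ is residually discrete.

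Fix $j \ge 0$. For $n \ge j$, define subgroups $K_n \unlhd R_n$ and $K_n^+ \unlhd R_n^+$ as follows. Start with $K_j=\triv$. Given $K_n$, use Lemma~\ref{lem:enlarge} to choose $K_n^+$ with $K_n^+ \cap R_n = K_n$, and put $K_{n+1} = B_nK_n^+$, which is normal in $R_{n+1} = B_nR_n^+$. By \eqref{eq:mult}, the set
\[
\widehat{K} = \{g \in \widehat{G} \mid f_n(g) \in K_n^+ \text{ for all sufficiently large } n\}
\]
is a normal subgroup of $\widehat{R}$. For $u \in U$ and $n \ge j$, we see from \eqref{eq:pi} that
\[
\pi_n(u) \in K_n \iff \pi_n(u) \in K_n^+ \iff \pi_{n+1}(u) \in K_{n+1}.
\]
Hence $u \in \widehat{K}$ if and only if $\pi_j(u)=1$. So $\widehat{K}$ is an open normal subgroup of $\widehat{R}$ with $\widehat{K} \cap U = V_j$.

As $j$ was arbitrary, $\Res(\widehat{R}) \cap U = \triv$. Thus $\Res(\widehat{R})$ is a discrete normal subgroup of $\widehat{G}$. Its elements therefore have open centralizers, and $\Res(\widehat{R}) \le \QZ(\widehat{G}) = \triv$.
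\end{proof}

\end{document}
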